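\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title[Gradients of local maximal functions]{Gradients of local maximal functions in rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rearrangement invariant spaces $X$ in which the centered Hardy--Littlewood maximal operator satisfies $\|\nabla Mf\|_X\le C\|\nabla f\|_X$. They include all Orlicz spaces and, more generally, all rearrangement invariant Banach function spaces, whether or not $M$ is bounded on $X$. The inequality holds for the local maximal operator of an arbitrary open set and for every $1$-Lipschitz bound on the radii; the Lipschitz constant $1$ is sharp. We also treat variable exponents that attain the value $1$. The proofs take the recent endpoint estimate in $W^{1,1}(\R^n)$ as an input.
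\end{abstract}

\maketitle

\section{Introduction}

This paper concerns first order regularity of centered maximal functions in spaces close to $L^1$. Let $G\subset\R^n$ be a non-empty open set. We call $R\colon G\to[0,\infty)$ \emph{admissible} if it is $1$-Lipschitz and $R(x)\le\dist(x,\partial G)$ for all $x\in G$. When $G=\R^n$, the distance is infinite, and we count $R\equiv\infty$ as admissible too. For $f\in L^1_{\rm loc}(G)$ put
\[
M_Rf(x)=\sup_r\fint_{B(x,r)}|f(y)|\,dy,\qquad x\in G,
\]
where $r$ runs over the finite radii in $[0,R(x)]$ and the average for $r=0$ means $|f(x)|$. The choice $R\equiv\infty$ gives the Hardy--Littlewood operator $M$, and $R=\dist(\cdot,\partial G)$ gives the local maximal operator of $G$.

The problem we address is to find the function spaces $X$ for which
\begin{equation}\label{e.problem}
\|\nabla M_Rf\|_X\le C\|\nabla f\|_X .
\end{equation}
The pointwise estimates of Kinnunen \cite{K} and Kinnunen--Lindqvist \cite{KL} give \eqref{e.problem} if $M$ is bounded on $X$. The case $X=L^1$, $R\equiv\infty$, is the question of Haj{\l}asz and Onninen \cite{HO}, which now has a positive answer in all dimensions \cite{Ku,OA,Lo}. These results leave open the spaces in between, such as $L\log L$. They also leave open whether the constant for $X=L^p$ stays bounded as $p\to1$. The usual interpolation theorems do not apply, because $f\mapsto|\nabla Mf|$ is not sublinear and the known bounds do not control $\nabla Mf_1-\nabla Mf_2$.

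We solve the problem for rearrangement invariant spaces. Our main result, Theorem \ref{t.main}, shows that every splitting $|\nabla f|\le g+h$ induces a splitting of $|\nabla M_Rf|$ into a part dominated by $Mg$ and a part controlled by $\|h\|_{L^1}$. Here is its principal consequence; the notation is explained in \S\ref{s.notation}.

\begin{theorem}\label{t.major}
Let $R$ be admissible on $G$, and let $f\in W^{1,1}_{\rm loc}(G)$ satisfy $|\nabla f|\in L^1(G)+L^\infty(G)$. If $R\equiv\infty$, assume also that $Mf$ is finite almost everywhere. Then $M_Rf\in W^{1,1}_{\rm loc}(G)$, and there is $C_0=C_0(n)$ such that
\begin{equation}\label{e.major}
|\nabla M_Rf|^{**}(t)\le C_0\,|\nabla f|^{**}(t),\qquad t>0 .
\end{equation}
Moreover, for every convex $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$,
\begin{equation}\label{e.modular}
\int_G\Phi\bigl(|\nabla M_Rf|/C_0\bigr)\,dx\le\int_G\Phi(|\nabla f|)\,dx .
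\end{equation}
\end{theorem}

Hence \eqref{e.problem} holds with the single constant $C_0$ in every rearrangement invariant Banach function space, and in particular in $L^p$ for all $1\le p\le\infty$. To our knowledge this is new for $M$ even when $n=1$. Theorem \ref{t.char} shows that \eqref{e.major} contains all that is true: a rearrangement invariant quasi-norm satisfies \eqref{e.problem} if and only if it is monotone, up to a constant, under the Hardy--Littlewood--P\'olya order. Proposition \ref{p.sharp} shows that $1$-Lipschitz cannot be weakened to $L$-Lipschitz for any $L>1$. In \S\ref{s.variable} we prove \eqref{e.problem} for variable exponents without the usual restriction $\inf p>1$.

The endpoint estimate on $\R^n$, stated as Proposition \ref{p.endpoint}, is the one deep result that we quote. For $n\ge2$ it comes from the preprints \cite{OA,Lo}. We use only its statement.

We finish by describing earlier work. On the line, endpoint estimates were proved by Tanaka \cite{T} and Aldaz--P\'erez L\'azaro \cite{AP} for the uncentered operator, and by Kurka \cite{Ku} for the centered one. Kurka also observed that his proof allows a $1$-Lipschitz bound on the radii. In higher dimensions Weigt \cite{W} treated uncentered cubes, the preprint \cite{OA} centered disks, and Long \cite{Lo} centered balls and other $C^{1,\theta}$ convex bodies. For the uncentered operator on the line, the best $L^p$ constants were found by Liao, Madrid and Palsson \cite{LMP}, and the critical Lipschitz constant of a truncation by Ramos \cite{Ra}. The operators $M_R$ with a general radius function, and our notation for them, come from Luiro and V\"ah\"akangas \cite{LV}, who studied them on fractional Sobolev spaces with $p>1$. We do not find the best value of $C_0$. In particular, the conjecture that $M$ does not increase variation on the line (see \cite{CW}) remains open.

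\section{Notation and preliminaries}\label{s.notation}

Balls are open, and $aB$ is the ball concentric with $B$ whose radius is $a$ times that of $B$. We write
\[
A_rf(x)=\fint_{B(x,r)}f(y)\,dy\quad(r>0),\qquad A_0f=f,\qquad Mf=\sup_{r>0}A_r|f| .
\]
Functions on $G$ are extended by zero when we apply $M$ to them or rearrange them. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$. We put $a_+=\max\{a,0\}$.

The non-increasing rearrangement of $|g|$ is $g^*$, and $g^{**}(t)=t^{-1}\int_0^tg^*$. We recall that
\begin{equation}\label{e.K}
t\,g^{**}(t)=\inf_{\lambda\ge0}\Bigl(\int(|g|-\lambda)_+\,dx+t\lambda\Bigr),
\end{equation}
see \cite[Chapter 2, \S6]{BS}.

Fix a non-negative $\varphi\in C_0^\infty(B(0,1))$ with integral one, and let $\varphi_\varepsilon(x)=\varepsilon^{-n}\varphi(x/\varepsilon)$. If $g\ge0$ is locally integrable, then
\begin{equation}\label{e.moll}
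M(g*\varphi_\varepsilon)\le C\,Mg .
\end{equation}
Indeed, $A_r(g*\varphi_\varepsilon)$ is at most $2^nA_{2r}g$ for $r\ge\varepsilon$, and at most $CA_{2\varepsilon}g$ for $r<\varepsilon$.

The following result is due to Kurka \cite{Ku} for $n=1$, to \cite{OA} for $n=2$, and to Long \cite{Lo} for all $n\ge2$. We need it only for smooth, non-negative, compactly supported functions.

\begin{proposition}\label{p.endpoint}
If $F\in W^{1,1}(\R^n)$, then $\|\nabla MF\|_{L^1(\R^n)}\le C\|\nabla F\|_{L^1(\R^n)}$.
\end{proposition}

\section{Maximizing radii}\label{s.radii}

In this section $R\colon\R^n\to[0,\infty)$ is $1$-Lipschitz and compactly supported, and $0\le f\in C_0^\infty(\R^n)$. We set $U=\{R>0\}$ and note that $B(x,R(x))\subset U$ for $x\in U$. The function
\[
u(x)=M_Rf(x)=\max_{0\le s\le1}\fint_{B(0,1)}f(x+sR(x)z)\,dz
\]
is Lipschitz. Let $r(x)$ be the largest $r\in[0,R(x)]$ with $u(x)=A_rf(x)$. It is upper semicontinuous in $x$, hence measurable. Since $u\ge f$, we have
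\begin{equation}\label{e.contact}
\nabla u=\nabla f\qquad\text{almost everywhere in }\{r=0\}.
\end{equation}

Elsewhere we differentiate at the maximizing radius, a method that goes back to Luiro \cite{Lu}. For $|x-y|<R(x)$ define
\[
K(x,y)=\frac1{R(x)^n}\biggl(\Bigl|\nabla R(x)-\frac{x-y}{|x-y|}\Bigr|+1-\frac{|x-y|}{R(x)}\biggr),
\]
and let $K(x,y)=0$ otherwise. For $R=\dist(\cdot,\partial G)$ this kernel vanishes where the ball touches $\partial G$. A factor of this kind was used for fractional maximal functions by Ramos, Saari and Weigt \cite{RSW}.

\begin{lemma}\label{l.gradient}
Suppose that $u$ and $R$ are differentiable at $x$ and that $r=r(x)>0$. Then
\begin{equation}\label{e.crude}
|\nabla u(x)|\le2A_r|\nabla f|(x)
\end{equation}
and
\begin{equation}\label{e.fine}
|\nabla u(x)|\le C\Bigl(\frac{R(x)}r\Bigr)^n\int_{\R^n}K(x,y)|\nabla f(y)|\,dy .
\end{equation}
\end{lemma}

\begin{proof}
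For $y$ near $x$, the radius $r+R(y)-R(x)$ lies in $(0,R(y)]$. The average of $f$ over the ball with center $y$ and this radius is therefore at most $u(y)$, with equality at $y=x$. The two functions have the same gradient at $x$. With $z=(y-x)/r$, this gives
\[
\nabla u(x)=\fint_{B(x,r)}\bigl[\nabla f(y)+(z\cdot\nabla f(y))\nabla R(x)\bigr]\,dy,
\]
and \eqref{e.crude} follows.

For each coordinate vector $e_i$, the field $e_i-z_iz-\frac{n+1}2(1-|z|^2)e_i$ is divergence free in the unit ball and has zero normal component on its boundary. It is thus orthogonal to gradients, and so
\[
\nabla u(x)=\fint_{B(x,r)}\Bigl[(z\cdot\nabla f(y))\bigl(z+\nabla R(x)\bigr)+\frac{n+1}2(1-|z|^2)\nabla f(y)\Bigr]\,dy .
\]
Write $z=-|z|e$, where $e=(x-y)/|x-y|$. Then
\[
|z+\nabla R(x)|\le|\nabla R(x)-e|+1-|z|,\qquad 1-|z|\le1-\frac{|x-y|}{R(x)} .
\]
These bounds yield \eqref{e.fine}.
\end{proof}

The next lemma is the place where the value of the Lipschitz constant is decisive.

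\begin{lemma}\label{l.kernel}
For every $y\in\R^n$ we have $\int_{\R^n}K(x,y)\,dx\le C$.
\end{lemma}

\begin{proof}
Let $a=R(y)$. If $a=0$, then $K(\cdot,y)=0$, so assume $a>0$. For almost every unit vector $e$, the function $R$ is differentiable at $x=y+\rho e$ for almost every $\rho>0$. Fix such an $e$ and put $m(\rho)=R(y+\rho e)-\rho$. This function is Lipschitz and non-increasing, $m(0)=a$, and
\[
|\nabla R(x)-e|^2\le2-2e\cdot\nabla R(x)=-2m'(\rho) .
\]
The kernel vanishes unless $\rho$ is in the interval $J=\{m>0\}$. On $J$ we have
\[
R(x)\ge\max\{\rho,a-\rho\}\ge\frac{a+\rho}3,\qquad
1-\frac\rho{R(x)}=\frac{m(\rho)}{R(x)}\le\frac{3a}{a+\rho} .
\]
Since $\int_J(-m')\le a$, the Cauchy--Schwarz inequality gives
\[
\int_JK(y+\rho e,y)\rho^{n-1}\,d\rho
\le3^n\int_J\biggl(\frac{\sqrt{-2m'(\rho)}}{a+\rho}+\frac{3a}{(a+\rho)^2}\biggr)d\rho
\le3^n(\sqrt2+3).
\]
It remains to integrate over $e$.
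\end{proof}

\section{A splitting estimate for $\nabla M_Rf$}\label{s.main}

The main result reads as follows.

\begin{theorem}\label{t.main}
Let $G$, $R$ and $f$ be as in Theorem \ref{t.major}. Then $M_Rf\in W^{1,1}_{\rm loc}(G)$. There is $C_0=C_0(n)$ such that
\begin{equation}\label{e.main}
\int_G\bigl(|\nabla M_Rf|-C_0Mg\bigr)_+\,dx\le C_0\int_Gh\,dx
\end{equation}
whenever $g,h\ge0$ are measurable and $|\nabla f|\le g+h$ almost everywhere in $G$.
\end{theorem}

We prove it after two auxiliary results. Points whose maximizing radius is comparable to $R(x)$ are covered by \S\ref{s.radii}. For the other points we use a stopping argument of Calder\'on--Zygmund type, and this requires a local form of Proposition \ref{p.endpoint}.

Cutting off $f$ is not enough for that purpose. Large radii may become maximizing for the modified function, and subtracting a local mean destroys positivity. We remove the first difficulty by adding a bump. We remove the second by placing many copies of the function on a common plateau, whose cost is negligible in the limit.

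\begin{lemma}\label{l.local}
Let $B$ be a ball of radius $\ell$, let $f\in C^\infty(\R^n)$ be real valued, and let $u$ be Lipschitz. Suppose that $S\subset B$ is measurable and that every $x\in S$ satisfies
\begin{enumerate}
\item[(i)] $A_tf(x)\le u(x)$ for all $0<t\le4\ell$;
\item[(ii)] $A_rf(x)=u(x)$ for some $r>0$ with $B(x,r)\subset B$.
\end{enumerate}
Then $\int_S|\nabla u|\,dx\le C\int_{6B}|\nabla f|\,dx$.
\end{lemma}

\begin{proof}
By scaling we may take $B=B(0,1)$. After subtracting the same constant from $f$ and $u$, we may assume that $\int_{6B}f=0$. Put $\omega=\int_{6B}|\nabla f|$. The Poincar\'e inequality gives $c_1=c_1(n)$ with
\[
\int_{6B}|f|\,dx\le c_1|B|\,\omega .
\]
In particular, (i) implies
\begin{equation}\label{e.lower}
u(x)\ge A_4f(x)\ge-c_1\omega,\qquad x\in S .
\end{equation}

Choose $\eta\in C_0^\infty(6B)$ and $\psi\in C_0^\infty(2B)$, both with values in $[0,1]$, such that $\eta=1$ on $5B$ and $\psi=1$ on $B$. Define
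\[
\phi=\eta f+4c_1\omega\,\psi .
\]
Then $\|\nabla\phi\|_{L^1}\le C\omega$ and $\|\phi\|_{L^1}\le(1+4\cdot2^n)c_1|B|\omega$. For a positive integer $N$, let
\[
Z_N=\{26k: k\in\{1,\dots,N\}^n\},\qquad \phi_N=\sum_{z\in Z_N}\phi(\cdot-z).
\]
The summands have disjoint supports. We claim that
\begin{equation}\label{e.claim}
\sup_{t>0}A_t\phi_N(x+z)=u(x)+4c_1\omega,\qquad x\in S,\ z\in Z_N .
\end{equation}

If $t\le4$, then $B(x,t)\subset5B$, and hence
\[
A_t\phi_N(x+z)=A_tf(x)+4c_1\omega A_t\psi(x)\le u(x)+4c_1\omega .
\]
Equality holds for the radius in (ii), which is at most $1$.

Now let $t\ge4$, and let $\nu$ be the number of balls $B(z',6)$, $z'\in Z_N$, that meet $B(x+z,t)$. If $t\le19$, then $\nu=1$. If $t\ge19$, the corresponding balls $B(z',13)$ are disjoint and lie in $B(x+z,2t)$, so $\nu\le(2t/13)^n$. In both cases $\nu t^{-n}\le4^{-n}$. By \eqref{e.lower},
\[
A_t\phi_N(x+z)\le4^{-n}(1+4\cdot2^n)c_1\omega\le3c_1\omega\le u(x)+4c_1\omega .
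\]
This proves \eqref{e.claim}.

Let $b=\|\phi\|_{L^\infty}$. Choose $\zeta_N\in C_0^\infty(\R^n)$ with $0\le\zeta_N\le1$, with $\zeta_N=1$ on $[0,26(N+1)]^n$, and with $\|\nabla\zeta_N\|_{L^1}\le CN^{n-1}$. The function $F=\phi_N+b\zeta_N$ is smooth, compactly supported and non-negative. We have $A_tF\le A_t\phi_N+b$ everywhere, with equality at $x+z$ for the radius in (ii). Thus
\[
MF(x+z)=u(x)+4c_1\omega+b,\qquad x\in S,\ z\in Z_N .
\]
Two Lipschitz functions have the same gradient almost everywhere on the set where they coincide. Proposition \ref{p.endpoint} therefore gives
\[
N^n\int_S|\nabla u|\,dx\le\|\nabla MF\|_{L^1}\le C\bigl(N^n\omega+bN^{n-1}\bigr).
\]
Divide by $N^n$ and let $N\to\infty$.
\end{proof}

We next obtain \eqref{e.main} for smooth data.

\begin{proposition}\label{p.smooth}
Let $R$, $f$, $u$ and $U$ be as in \S\ref{s.radii}, and let $\Omega\supset U$ be open. Suppose that $g,h\ge0$ are continuous on $\R^n$ and that $|\nabla f|\le g+h$ in $\Omega$. Then
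\[
\int_\Omega\bigl(|\nabla u|-CMg\bigr)_+\,dx\le C\int_{\R^n}h\,dx .
\]
\end{proposition}

\begin{proof}
We discard the null set on which $u$ or $R$ is not differentiable, and divide $\Omega$ according to the size of $r(x)$.

\textbf{Case $r(x)=0$.} By \eqref{e.contact}, $|\nabla u|\le Mg+h$ almost everywhere on this set.

\textbf{Case $r(x)\ge R(x)/60>0$.} The function $K(x,\cdot)$ is at most $3R(x)^{-n}$ and vanishes outside $B(x,R(x))\subset\Omega$. So \eqref{e.fine} yields
\[
|\nabla u(x)|\le CMg(x)+C\int_{\R^n}K(x,y)h(y)\,dy .
\]
By Lemma \ref{l.kernel}, the integral of the last term with respect to $x$ is at most $C\int h$.

\textbf{Case $0<r(x)<R(x)/60$.} Let $E$ be the set of such points with $|\nabla u(x)|>4Mg(x)$. It suffices to prove that
\begin{equation}\label{e.goal}
\int_E|\nabla u|\,dx\le C\int_{\R^n}h\,dx .
\end{equation}
For $x\in E$, inequality \eqref{e.crude} gives $A_{r(x)}h(x)>Mg(x)$. Hence there is a largest $\rho(x)$ in the interval $[r(x),R(x)/60]$ such that
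\begin{equation}\label{e.stop}
A_{\rho(x)}h(x)\ge Mg(x).
\end{equation}
These radii are bounded. The Vitali covering lemma provides countably many disjoint balls $B_i=B(x_i,\rho_i)$, where $x_i\in E$ and $\rho_i=\rho(x_i)$, such that each $B(x,\rho(x))$ with $x\in E$ is contained in some $5B_i$. The measurable sets
\[
S_i=\{x\in E: B(x,r(x))\subset5B_i\}
\]
thus cover $E$. If $x\in S_i$, then $R(x)\ge R(x_i)-5\rho_i\ge20\rho_i$, so Lemma \ref{l.local} applies to $S_i$ and the ball $5B_i$. As $30B_i\subset U$, we obtain
\begin{equation}\label{e.piece}
\int_{S_i}|\nabla u|\,dx\le C\int_{30B_i}g\,dx+C\int_{30B_i}h\,dx .
\end{equation}

By \eqref{e.stop},
\[
\int_{30B_i}g\,dx\le30^n|B_i|\,Mg(x_i)\le30^n\int_{B_i}h\,dx .
\]
The sum of these terms is at most $C\int h$, because the balls $B_i$ are disjoint.

For the last term in \eqref{e.piece}, consider first the indices with $30\rho_i\le R(x_i)/60$. The maximality of $\rho_i$ gives
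\[
A_{30\rho_i}h(x_i)<Mg(x_i)\le A_{\rho_i}h(x_i),
\]
and we can sum in the same way.

For the remaining indices we have $R(x_i)/1800<\rho_i\le R(x_i)/60$. If $y\in30B_i$, then $R(x_i)/2\le R(y)\le3R(x_i)/2$. Consequently
\[
B_i\subset B(y,2R(y))\qquad\text{and}\qquad\rho_i\ge R(y)/2700 .
\]
By disjointness, each $y$ belongs to $30B_i$ for at most $C$ of these indices. They also contribute at most $C\int h$, and \eqref{e.goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Replacing $f$ by $|f|$, we assume $f\ge0$. The function $u=M_Rf$ is finite almost everywhere. For $R\equiv\infty$ this is assumed. Otherwise $\nabla f$, and hence $f$, is integrable on each ball $B(x,R(x))$, so $u$ is finite at the Lebesgue points of $f$.

If $G\ne\R^n$, extend $R$ by zero. The extension is $1$-Lipschitz, because $R\le\dist(\cdot,\partial G)$. In all cases the functions
\[
R_j(x)=\bigl(\min\{R(x),j-|x|\}-1/j\bigr)_+
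\]
are $1$-Lipschitz, have compact support in $G$, and increase to $R$. Thus $M_{R_j}f$ increases to $u$ in $G$. Choose open sets $\Omega_j\Subset\Omega_{j+1}\Subset G$ that exhaust $G$ and satisfy $\{R_j>0\}\subset\Omega_j$. Put
\[
f_j=(f\chi_{\Omega_{j+1}})*\varphi_{\varepsilon_j},\qquad u_j=M_{R_j}f_j .
\]
Almost everywhere in $\Omega_j$ we have $|u_j-M_{R_j}f|\le M((f_j-f)\chi_{\Omega_j})$. By the weak type $(1,1)$ inequality, we can choose $0<\varepsilon_j<\dist(\Omega_j,\partial\Omega_{j+1})$ so small that
\[
\bigl|\{x\in\Omega_j:|u_j(x)-M_{R_j}f(x)|>1/j\}\bigr|<2^{-j}.
\]
Then $u_j\to u$ almost everywhere in $G$. This choice does not involve $g$ or $h$.

Let $g,h$ be as in the statement. We may assume that $h\in L^1(G)$ and $g\le|\nabla f|$. In $\Omega_j$ we have
\[
|\nabla f_j|\le(g\chi_{\Omega_{j+1}})*\varphi_{\varepsilon_j}+h*\varphi_{\varepsilon_j}.
\]
Proposition \ref{p.smooth} and \eqref{e.moll} give $C_0=C_0(n)$ such that
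\begin{equation}\label{e.approx}
\int_{\Omega_j}\bigl(|\nabla u_j|-C_0Mg\bigr)_+\,dx\le C_0\int_Gh\,dx .
\end{equation}
In particular, taking $g=\min\{|\nabla f|,\lambda\}$ and $h=(|\nabla f|-\lambda)_+$, we find
\[
\sup_j\int_{\Omega_j}(|\nabla u_j|-C_0\lambda)_+\,dx\le C_0\int_G(|\nabla f|-\lambda)_+\,dx .
\]
The right-hand side tends to zero as $\lambda\to\infty$, since $|\nabla f|\in L^1+L^\infty$.

Hence, on every ball $B\Subset G$, the gradients $\nabla u_j$ are bounded in $L^1$ and uniformly integrable. By the Poincar\'e inequality and Rellich's theorem, the functions $u_j-\fint_Bu_j$ are precompact in $L^1(B)$. As $u_j$ has the finite limit $u$ almost everywhere, it follows that $u_j\to u$ in $L^1(B)$. The Dunford--Pettis theorem now shows that $u\in W^{1,1}_{\rm loc}(G)$ and that $\nabla u_j\to\nabla u$ weakly in $L^1(\Omega_k)$ for every $k$.

The functional $\xi\mapsto\int_{\Omega_k}(|\xi|-C_0Mg)_+$ is convex and continuous on $L^1(\Omega_k;\R^n)$, hence weakly lower semicontinuous. Letting $j\to\infty$ in \eqref{e.approx}, and then $k\to\infty$, we obtain \eqref{e.main}.
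\end{proof}

\section{Rearrangement invariant spaces}\label{s.ri}

We first deduce the theorem stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t.major}]
Apply Theorem \ref{t.main} with $g=\min\{|\nabla f|,\lambda\}$ and $h=(|\nabla f|-\lambda)_+$. Since $Mg\le\lambda$,
\begin{equation}\label{e.levels}
\int_G\bigl(|\nabla M_Rf|/C_0-\lambda\bigr)_+\,dx\le\int_G(|\nabla f|-\lambda)_+\,dx,\qquad\lambda\ge0 .
\end{equation}
Together with \eqref{e.K}, this gives \eqref{e.major}. Every $\Phi$ as in the theorem has the form $\Phi(t)=\int_{[0,\infty)}(t-\lambda)_+\,d\mu(\lambda)$ with a positive measure $\mu$. Integrating \eqref{e.levels} against $\mu$ gives \eqref{e.modular}.
\end{proof}

For the converse we do not need any triangle inequality.

\begin{definition}
A \emph{rearrangement invariant functional} assigns a number $\|g\|_X\in[0,\infty]$ to each measurable function $g$ on $\R^n$, in such a way that
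\begin{enumerate}
\item[(i)] $\|ag\|_X=a\|g\|_X$ for $a>0$;
\item[(ii)] $\|g\|_X\le\|h\|_X$ if $g^*\le h^*$;
\item[(iii)] $\|g_j\|_X\uparrow\|g\|_X$ if $0\le g_j\uparrow g$ almost everywhere.
\end{enumerate}
For a vector field $\xi$ we write $\|\xi\|_X=\||\xi|\|_X$.
\end{definition}

\begin{theorem}\label{t.char}
For a rearrangement invariant functional, the following are equivalent.
\begin{enumerate}
\item[(A)] There is $C_X$ such that $\|\nabla Mf\|_X\le C_X\|\nabla f\|_X$ for all compactly supported Lipschitz functions $f\ge0$.
\item[(B)] There is $C_X$ such that $\|g\|_X\le C_X\|h\|_X$ whenever $g^{**}\le h^{**}$.
\item[(C)] There is $C_X$ such that $\|\nabla M_Rf\|_X\le C_X\|\nabla f\|_X$ for all $G$, $R$ and $f$ as in Theorem \ref{t.major}.
\end{enumerate}
The best constants in these conditions are comparable, with factors depending only on $n$.
\end{theorem}

Condition (B) holds with $C_X=1$ in every rearrangement invariant Banach function space \cite[Chapter 2, \S4]{BS}. It is also the condition in Calder\'on's description \cite{Ca} of the interpolation spaces between $L^1$ and $L^\infty$.

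\begin{proof}
Theorem \ref{t.major} shows that (B) implies (C), and (C) contains (A). Assume (A), and let $g^{**}\le h^{**}$. By (iii) we may assume that $g$ is bounded. We construct a function whose gradient is no larger in distribution than $h$, while the gradient of its maximal function dominates a dyadic model of $g$.

Fix $N\ge1$. For integers $|k|\le N$ put
\[
a_k=g^*(2^k),\qquad\sigma_k=\sum_{j=-N}^ka_j2^{j-2}.
\]
Then $2\sigma_k\le\int_0^{2^k}g^*\le\int_0^{2^k}h^*$. So, if $m$ is large, the bounded function $H=\min\{h^*,m\}$ satisfies $\int_0^{2^k}H\ge\sigma_k$ for all these $k$. Let $s_k$ be the least $s\ge0$ with $\int_0^sH=\sigma_k$, and let $s_{-N-1}=0$. We have $s_{k-1}\le s_k\le2^k$. Define
\[
H_k(t)=H(s_{k-1}+t)\quad\text{for }0<t<s_k-s_{k-1},
\]
and $H_k(t)=0$ for all other $t\in\R$. Thus $\int H_k=a_k2^{k-2}$.

Consider an index with $a_k>0$. Choose $\ell_k$ so that $|B(0,\ell_k)|=2^k$, and put
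\[
\phi_k(x)=\int_{|x|}^\infty H_k\bigl(|B(0,\rho)|-2^k\bigr)\,d\rho .
\]
This function is Lipschitz and vanishes outside $B(0,2\ell_k)$, and $|\nabla\phi_k|$ is equimeasurable with $H_k$. A change of variables shows that $\phi_k\ge ca_k\ell_k$ on $B(0,\ell_k)$. Therefore
\begin{equation}\label{e.height}
M\phi_k\ge ca_k\ell_k\qquad\text{on }D_k=\{4\ell_k<|x|<8\ell_k\}.
\end{equation}

Let $x\in D_k$ be a point of differentiability of $M\phi_k$. The supremum defining $M\phi_k(x)$ is attained at some $r\in(0,10\ell_k]$. Differentiating in the radius, we see that the mean of $\phi_k$ over $\partial B(x,r)$ equals $M\phi_k(x)$. Differentiating in the center gives
\[
\nabla M\phi_k(x)=\frac nr\fint_{\partial B(x,r)}\phi_k(y)\,\frac{y-x}{|y-x|}\,d\mathcal H^{n-1}(y).
\]
For $y\in B(0,2\ell_k)$,
\[
\frac{y-x}{|y-x|}\cdot\frac{-x}{|x|}\ge\frac{|x|-2\ell_k}{|x|+2\ell_k}\ge\frac13 .
\]
In view of \eqref{e.height}, we conclude that $|\nabla M\phi_k|\ge ca_k$ almost everywhere in $D_k$.

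Now let $f=\sum_k\phi_k(\cdot-z_k)$, where the sum is over the indices with $a_k>0$ and the points $z_k$ are far apart. Then $|\nabla f|^*\le h^*$. If the points are far enough apart, any ball centered in $D_k+z_k$ that meets the support of another summand gives an average of $f$ below the bound in \eqref{e.height}. Hence $Mf=M\phi_k(\cdot-z_k)$ on $D_k+z_k$.

Since $|D_k|\ge2^k$, it follows that $c\,g_N^*\le|\nabla Mf|^*$, where
\[
g_N(x)=\sum_{|k|\le N}a_k\,\chi_{[2^k,2^{k+1})}\bigl(|B(0,|x|)|\bigr).
\]
By (A), $\|g_N\|_X\le CC_X\|h\|_X$. As $N\to\infty$, the functions $g_N$ increase to a function that is at least $g^*(|B(0,|x|)|)$ for $x\ne0$. Properties (ii) and (iii) yield (B).
\end{proof}

\begin{example}
Among the Lorentz spaces $L^{1,q}$, $0<q\le\infty$, only $L^{1,1}=L^1$ satisfies \eqref{e.problem} for $M$. To see this, let
\[
w_N(t)=N^{-1}\min\{1,1/t\}\chi_{(0,2^N)}(t).
\]
Then
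\[
\tfrac12\bigl(2^{-N}\chi_{(0,2^N)}\bigr)^{**}\le w_N^{**}\le2\,\chi_{(0,1)}^{**}.
\]
The $L^{1,q}$ quasi-norms of the two outer functions do not depend on $N$, while that of $w_N$ is comparable to $N^{1/q-1}$. So (B) fails if $q\ne1$.
\end{example}

In $L^p$ with $p>1$ any Lipschitz radius function is allowed, because the proof of \eqref{e.crude} works with $1+L$ in place of $2$. At $p=1$ the Lipschitz constant $1$ is a threshold.

\begin{proposition}\label{p.sharp}
For every $L>1$ there is a bounded $L$-Lipschitz function $R\colon\R^n\to[0,\infty)$ such that $\|\nabla M_Rf\|_{L^1}/\|\nabla f\|_{L^1}$ is unbounded on $C_0^\infty(\R^n)\setminus\{0\}$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(1,L)$ and $q\in(0,1)$ with $\gamma\le L(1-q)$. Let $t_k=q^k$ for $k\ge0$. Put $\varrho(t_k)=t_k$ for even $k$ and $\varrho(t_k)=\gamma t_k$ for odd $k$. Interpolate linearly between consecutive points, and set $\varrho(0)=0$ and $\varrho=1$ on $[1,\infty)$. Then $R(x)=\varrho(|x_1|)$ is $L$-Lipschitz and at most $\gamma$.

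For $0<\varepsilon<1$ choose $f_\varepsilon\in C_0^\infty(\R^n)$ with values in $[0,1]$ such that $f_\varepsilon=0$ on $\{x_1\le0\}$, $f_\varepsilon=1$ on $\{x_1\ge\varepsilon\}\cap B(0,2+\gamma)$, and $\|\nabla f_\varepsilon\|_{L^1}\le C(n,\gamma)$. Let $x=(-t_k,x')$ with $|x'|<1$. If $k$ is even, then $M_Rf_\varepsilon(x)=0$. If $k$ is odd and $(\gamma-1)t_k\ge2\varepsilon$, then $f_\varepsilon=1$ on a fixed proportion of $B(x,\gamma t_k)$, so $M_Rf_\varepsilon(x)\ge c(n,\gamma)$.

The function $M_Rf_\varepsilon$ is Lipschitz, and the number of such odd $k$ tends to infinity as $\varepsilon\to0$. Integration along the lines parallel to the first axis shows that $\|\partial_1M_Rf_\varepsilon\|_{L^1}\to\infty$.
\end{proof}

\section{Variable exponents}\label{s.variable}

Theorem \ref{t.main} also applies to spaces that are not rearrangement invariant. Let $|G|<\infty$, and suppose that $p\colon G\to[1,\infty)$ is log-H\"older continuous:
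\begin{equation}\label{e.log}
|p(x)-p(y)|\le\frac{c_p}{\log(e+1/|x-y|)},\qquad x,y\in G,\ x\ne y .
\end{equation}
The norm $\|g\|_{L^{p(\cdot)}(G)}$ is the infimum of those $\lambda>0$ for which $\int_G|g/\lambda|^{p(x)}\,dx\le1$. Diening's maximal theorem \cite{D} for these spaces assumes $\inf p>1$, and $M$ is unbounded on $L^{p(\cdot)}(G)$ if $\inf p=1$ \cite{CFN}. The gradient inequality needs no such assumption.

\begin{theorem}\label{t.variable}
Let $|G|<\infty$, let $p\colon G\to[1,\infty)$ satisfy \eqref{e.log}, and let $R$ be admissible on $G$. Then
\[
\|\nabla M_Rf\|_{L^{p(\cdot)}(G)}\le C(n,c_p,|G|)\,\|\nabla f\|_{L^{p(\cdot)}(G)}
\]
for every $f\in W^{1,1}_{\rm loc}(G)$ for which the right-hand side is finite.
\end{theorem}

\begin{proof}
By homogeneity we may assume that $\int_G|\nabla f|^{p(x)}\,dx\le1$. Then $\|\nabla f\|_{L^1(G)}\le b$, where $b=1+|G|$. Below, $t^0=1$ for all $t\in[0,\infty]$. For $\mu\ge1$ put
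\[
g=|\nabla f|\,\chi_{\{|\nabla f|^{p-1}\le\mu\}},\qquad h=|\nabla f|-g .
\]
We claim that there is $C_1=C_1(n,c_p,b)\ge1$ such that
\begin{equation}\label{e.key}
Mg(x)^{p(x)-1}\le C_1\mu,\qquad x\in G .
\end{equation}
The argument is a variant of the basic estimate in \cite{D}. It is enough to bound $a^{p(x)-1}$ when $a=A_rg(x)>1$. Let $q$ be the infimum of $p$ over $B(x,r)\cap G$. If $q>1$, then $g\le\mu^{1/(q-1)}$ in $B(x,r)$, and so $a^{q-1}\le\mu$. The last inequality also holds if $q=1$. Since $a\le b/|B(x,r)|$, we have $\log a\le C(n,b)\log(e+1/r)$. By \eqref{e.log}, $a^{p(x)-q}\le C_1$, and \eqref{e.key} follows.

Let $v=|\nabla M_Rf|/(2C_0)$. At a point where $v^{p-1}>C_1\mu$, inequality \eqref{e.key} gives $v>Mg$, and hence $C_0v\le|\nabla M_Rf|-C_0Mg$. Theorem \ref{t.main} yields
\[
\int_{\{v^{p-1}>C_1\mu\}}v\,dx\le\int_{\{|\nabla f|^{p-1}>\mu\}}|\nabla f|\,dx .
\]
Integrating over $1<\mu<\infty$, we obtain
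\[
\int_Gv\,\bigl(C_1^{-1}v^{p(x)-1}-1\bigr)_+\,dx\le\int_G|\nabla f|^{p(x)}\,dx\le1 .
\]
Theorem \ref{t.main} with $g=0$ gives $\int_Gv\le b$. Thus $\int_Gv^{p(x)}\,dx\le C_1(1+b)$. Since $p\ge1$, this implies $\|v\|_{L^{p(\cdot)}(G)}\le C_1(1+b)$.
\end{proof}

\end{document}
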